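\documentclass{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{float}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\opTriv}{\operatorname{opTriv}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{convention}{Convention}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\title{Sharp diameter bounds for common divisor graphs of group actions and skew braces}
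\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For an arbitrary action of a group on a group by automorphisms, we prove that every connected component of the common divisor graph of the finite orbits has diameter at most three. This lowers the bound four, due to Isaacs and Praeger and to Properzi and Van Antwerpen, and it is optimal already for the $\lambda$- and $\theta$-graphs of finite skew braces. For finite skew braces of nilpotent type we show that both graphs are connected of diameter at most two. Finally, we describe the components of a disconnected $\theta$-graph and show that they are complete, which can fail for the $\lambda$-graph.
\end{abstract}

\maketitle

\section{Introduction}
Braces were defined by Rump \cite{Rump}, and skew braces by Guarnieri and Vendramin \cite{GV}, as an algebraic approach to Drinfel'd's problem \cite{Drinfeld} of describing the set-theoretic solutions of the Yang--Baxter equation. A skew brace $A$ carries two group structures, $(A,+)$ and $(A,\circ)$, and their interaction is recorded by two actions on $(A,+)$ by automorphisms: the action $\lambda$ of $(A,\circ)$ and the action $\theta$ of $(A,+)\rtimes_\lambda(A,\circ)$. The orbits of these actions play the role of the conjugacy classes of a group.

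For a finite group $H$, Bertram, Herzog and Mann \cite{BHM} considered the graph $\Gamma(H)$ on the non-central conjugacy classes, in which two classes are joined when their sizes are not coprime. The same recipe attaches a graph $\cC(\alpha)$ to any action $\alpha\colon G\to\Aut(H)$. Properzi and Van Antwerpen \cite{PV} used it to define the graphs $\Lambda(A)=\cC(\lambda)$ and $\Theta(A)=\cC(\theta)$ of a finite skew brace. For finite groups $G$ and $H$ whose orders have the same prime divisors, they showed that $\cC(\alpha)$ has at most two components, each of diameter at most four \cite[Theorems 3.6 and 3.7]{PV}.

Two earlier lines of work bear on this result. The first is the study by Isaacs and Praeger \cite{IP} of the subdegrees of a transitive permutation group; see also Yuster \cite{Yuster}. Applied to $H\rtimes G$ acting on $H$, their theorems give the bound four with no hypothesis on the primes. They also show that in a disconnected graph one component is complete and the other has diameter at most two. The second line concerns conjugation. The optimal bound for $\Gamma(H)$ is three \cite{CHM,Kazarin}, and Beltr\'an, Felipe and Melchor \cite{BFM} extended this bound to the conjugacy classes contained in a normal subgroup. Their setting includes the finite actions with $\Inn(H)\leq\alpha(G)$, and hence $\Theta(A)$. It does not include the $\lambda$-action, which can reproduce the orbit sizes of any action of a finite group on a finite group by automorphisms.

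Our main result, Theorem~\ref{thm:main}, is that the bound three holds for every action by automorphisms. Nothing is assumed about $G$ or $H$, not even finiteness. We also find the optimal bounds for skew braces of nilpotent type and for disconnected $\theta$-graphs. Table~\ref{tab:summary} summarizes the outcome.

\begin{table}[H]
\caption{Diameters for finite skew braces. Every bound is attained.}
\label{tab:summary}
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Graph & One component & Two components\\
\hline
$\Lambda(A)$ & $\leq 3$ & $\leq 2$ and $\leq 1$\\
$\Theta(A)$ & $\leq 3$ & $\leq 1$ and $\leq 1$\\
$\Lambda(A)$ or $\Theta(A)$, nilpotent type & $\leq 2$ & impossible\\
\hline
\end{tabular}
\end{center}
\end{table}

The idea of the proof is that two vertices at distance four force a certain product of orbits of coprime sizes $m$ and $n$ to have size exactly $mn$, and this orbit shortens the path. For completely reducible modules, such a product formula is a theorem of Dolfi, Guralnick, Praeger and Spiga \cite{DGPS}, who also point to a related result of Isaacs. In Section~\ref{sec:cocycles} we derive from their theorem a statement on non-abelian cocycles, and in Section~\ref{sec:diameter} we use it to bound the diameter. The argument depends on the classification of finite simple groups, through \cite{DGPS} and the Schreier conjecture. This dependence disappears when $G$ is solvable.

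Section~\ref{sec:sharp} specializes to skew braces and gives the examples showing that the bounds are optimal.

In Section~\ref{sec:nilpotent} we prove that $\Lambda(A)$ and $\Theta(A)$ are connected of diameter at most two whenever $(A,+)$ is nilpotent. This was shown in \cite[Theorem 4.3]{PV} under the additional hypothesis that $A$ is left nilpotent, in which case $A$ is a direct product of skew braces of prime power order. As an application, Section~\ref{sec:theta} describes the additive group and the two components when $\Theta(A)$ is disconnected.

\section{Preliminaries}
A \emph{skew brace} is a set $A$ with two group operations $+$ and $\circ$ related by $a\circ(b+c)=a\circ b-a+a\circ c$. We write $a'$ for the inverse of $a$ in $(A,\circ)$, and we say that $A$ is of \emph{nilpotent type} if $(A,+)$ is nilpotent. For $a,b\in A$ we have the following automorphisms of $(A,+)$:
\[
\lambda_a(c)=-a+a\circ c,\qquad \sigma_a(c)=a+c-a,\qquad \theta_{(a,b)}=\sigma_a\lambda_b.
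\]
Here $\lambda$ is an action of $(A,\circ)$ and $\theta$ is an action of $(A,+)\rtimes_\lambda(A,\circ)$. The set of fixed points of $\theta$ is denoted by $\Fix_\theta(A)$.

For an action $\alpha\colon G\to\Aut(H)$ we write $g\cdot h=\alpha(g)(h)$. We denote by $\cO(h)$ and $\Stab(h)$ the orbit and the stabilizer of $h\in H$, by $C_H(G)$ the subgroup of fixed points, and by $[H,G]$ the subgroup generated by the elements $h^{-1}(g\cdot h)$. The last subgroup is normal in $H$.

\begin{defn}
The \emph{common divisor graph} $\cC(\alpha)$ has as vertices the finite orbits with more than one element. Distinct vertices $X$ and $Y$ are adjacent if $\gcd(|X|,|Y|)>1$. For a finite skew brace $A$ we put $\Lambda(A)=\cC(\lambda)$ and $\Theta(A)=\cC(\theta)$. For a finite group $H$, the graph of the conjugation action is denoted by $\Gamma(H)$.
\end{defn}

The distance between two vertices is $d(X,Y)$, with $d(X,Y)=\infty$ if they lie in different components. We regard the graph without vertices as connected of diameter zero.

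The following standard facts on actions of finite groups will be used freely; see \cite{Isaacs} for background.
\begin{itemize}
\item The size of an orbit is divisible by the size of its image under an equivariant map, and by the size of any orbit of a normal subgroup inside it.
\item If the acting group has a normal Sylow $p$-subgroup, then this subgroup fixes precisely the points whose orbits have size prime to $p$.
\item In characteristic $p$, a normal $p$-subgroup acts trivially on every irreducible module.
\item (Coprime action.) If a $p'$-group $Q$ acts by automorphisms on a finite $p$-group $E$, then $E=C_E(Q)[E,Q]$. Moreover, $C_{E/V}(Q)=C_E(Q)V/V$ for every $Q$-invariant normal subgroup $V$ of $E$.
\end{itemize}

\begin{lem}\label{lem:index}
Let $K_1$ and $K_2$ be subgroups of a group $G$, of finite coprime indices $n_1$ and $n_2$. Then $|G:K_1\cap K_2|=n_1n_2$. If $K_i\leq D_i\leq G$ for $i=1,2$ and $D=D_1\cap D_2$, then $|D:D\cap K_i|$ divides $n_i$.
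\end{lem}
\begin{proof}
The index of $K_1\cap K_2$ is a multiple of $n_1$ and of $n_2$, and is at most $n_1n_2$. Put $d_i=|G:D_i|$. By the first claim, $D$ has index $d_1d_2$ and $D\cap K_1=K_1\cap D_2$ has index $n_1d_2$. So $|D:D\cap K_1|=n_1/d_1$, and symmetrically for $K_2$.
\end{proof}

Besides the Feit--Thompson theorem and the solvability of the outer automorphism groups of finite simple groups (the Schreier conjecture), we need two published results.

\begin{thm}[{\cite[Theorem 1.1]{DGPS}}]\label{thm:DGPS}
Let $G$ be a finite group and $V$ a completely reducible $G$-module over a field. If the orbits of $v,w\in V$ have coprime sizes, then $\Stab(v+w)=\Stab(v)\cap\Stab(w)$.
\end{thm}

A finite group $H$ is \emph{quasi-Frobenius} if $H/Z(H)$ is a Frobenius group. Its \emph{kernel} and \emph{complements} are the preimages of those of $H/Z(H)$.

\begin{thm}[{\cite[Theorem 2]{BHM}}]\label{thm:BHM}
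If $H$ is a finite group and $\Gamma(H)$ is disconnected, then $H$ is quasi-Frobenius with abelian kernel and complements.
\end{thm}

If $K$ is the kernel of such a group, then the centralizer of an element of $K\setminus Z(H)$ is $K$, and the centralizer of an element of $H\setminus K$ is a complement. The corresponding class sizes are $|H:K|$ and $|K:Z(H)|$.

\section{Cocycles of coprime index}\label{sec:cocycles}
The goal of this section is to show that, under a coprimality hypothesis, two cocycles can agree only where both are trivial. Cocycles are better suited to induction than orbits, since they pass to quotients of a subgroup that need not be normal in the ambient group.

\begin{convention}
In this section $G$ is a finite group acting by automorphisms on a group $M$.
\end{convention}

A \emph{cocycle} is a map $f\colon G\to M$ such that $f(gh)=f(g)\,(g\cdot f(h))$ for all $g,h\in G$. The preimage under $f$ of a $G$-invariant subgroup is a subgroup of $G$. In particular, $\ker f=f^{-1}(1)$ is a subgroup. Its left cosets are the fibres of $f$, so $|G:\ker f|=|f(G)|$. We call this number the \emph{index} of $f$.

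\begin{defn}
The action of $G$ on $M$ is \emph{admissible} if $M$ is finite and has a series of $G$-invariant normal subgroups such that, for each factor $V$, either $V$ is abelian or the group induced by $G$ on $V$ is solvable.
\end{defn}

Taking intersections and images of such a series, we see that admissibility passes to invariant subgroups of $M$ and to quotients by invariant normal subgroups. It also passes to subgroups of $G$.

\begin{lem}\label{lem:admissible}
If $M$ is finite and every orbit of $G$ on $M$ has size prime to $|M|$, then the action is admissible.
\end{lem}
\begin{proof}
Take a maximal series of $G$-invariant normal subgroups of $M$, and let $V$ be a non-abelian factor. Then $V=T_1\times\dots\times T_k$, where the $T_i$ are non-abelian simple groups permuted by $G$. All orbits of $G$ on $V$ have size prime to $|V|$, and in particular odd size. We may assume that $G$ is faithful on $V$, and we must prove that $G$ is solvable. Let $K$ be the kernel of the action of $G$ on $\Omega=\{1,\dots,k\}$.

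We first show that $G/K$ has odd order. Let $P$ be a Sylow $2$-subgroup of $G$ and let $\Phi$ be its set of fixed points in $\Omega$. Suppose that there is some $j\in\Omega\setminus\Phi$. Choose $v=(v_1,\dots,v_k)\in V$ such that $v_i$ has order two for $i\in\Phi$, the entry $v_j$ is non-trivial of odd order, and all other entries are trivial. Then $\Stab(v)$ contains a Sylow $2$-subgroup $P_1$ of $G$. Comparing orders of entries shows that $P_1$ fixes $j$ and preserves $\Phi$. The pointwise stabilizer of $\Phi$ is normal in the setwise stabilizer, and has odd index there because it contains $P$. Hence it contains $P_1$. So $P_1$ has more fixed points in $\Omega$ than its conjugate $P$, which is absurd. Thus $P\leq K$, and $G/K$ is solvable by the Feit--Thompson theorem.

Now let $K_i$ be the image of $K$ in $\Aut(T_i)$. Since $K$ is normal in $G$, the orbits of $K_i$ on $T_i$ have size prime to $|T_i|$. The same then holds for its normal subgroup $K_i\cap\Inn(T_i)$. The order of this subgroup divides $|T_i|$, so it is trivial. Therefore $K_i$ embeds in the solvable group $\Out(T_i)$. As $K$ embeds in $K_1\times\dots\times K_k$, it is solvable, and so is $G$.
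\end{proof}

\begin{pro}\label{pro:cocycles}
Suppose that the action of $G$ on $M$ is admissible. Let $f_1,f_2\colon G\to M$ be cocycles of indices $n_1$ and $n_2$, where $n_1$, $n_2$ and $|M|$ are pairwise coprime. If $g\in G$ satisfies $f_1(g)=f_2(g)$, then $f_1(g)=f_2(g)=1$.
\end{pro}
\begin{proof}
We use induction on $|M|$, the case $M=1$ being clear. Write $K_i=\ker f_i$.

Suppose that $M$ has a $G$-invariant normal subgroup $V$ with $1<V<M$. The cocycle $G\to M/V$ induced by $f_i$ has kernel $D_i=f_i^{-1}(V)\geq K_i$, so its index divides $n_i$. By induction, $g$ lies in $D=D_1\cap D_2$. The restriction of $f_i$ to $D$ takes values in $V$, and its index divides $n_i$ by Lemma~\ref{lem:index}. The inductive hypothesis for the action of $D$ on $V$ now gives the result.

So we may assume that no such $V$ exists. Let $C$ be the kernel of the action of $G$ on $M$. By admissibility, $G/C$ is solvable or $M$ is abelian.

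Assume first that $G/C$ is solvable. The restriction of $f_i$ to $C$ is a homomorphism. Its image has order $|CK_i:K_i|$, which divides both $n_i$ and $|M|$. Hence $C\leq K_i$, and both cocycles factor through $G/C$. We may therefore assume that $G$ is solvable and faithful on $M$, and also that $G\neq1$. A minimal normal subgroup $N$ of $G$ is a $q$-group for some prime $q$. By symmetry, we may assume that $q\nmid n_2$. Then $K_2$ contains a Sylow $q$-subgroup of $G$, so it contains $N$. For $h\in G$ and $t\in N$ we have $th\in hK_2$, and thus
\[
t\cdot f_2(h)=f_2(th)=f_2(h).
\]
So $f_2$ takes values in $M_0=C_M(N)$, which is a proper $G$-invariant subgroup of $M$. Put $D=f_1^{-1}(M_0)$. This subgroup contains $K_1$, and it contains $g$ because $f_1(g)=f_2(g)$. Both $f_i$ restrict to cocycles $D\to M_0$, whose indices divide $n_i$ by Lemma~\ref{lem:index}. The result follows by induction.

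Assume finally that $M$ is abelian. Then $M$ is an irreducible $\F_pG$-module for a prime $p\nmid n_1n_2$, and we write it additively. For $h\in G$, the affine map $v\mapsto f_i(h)+h\cdot v$ permutes $f_i(G)$. It therefore fixes
\[
b_i=\frac1{n_i}\sum_{v\in f_i(G)}v.
\]
Thus $f_i(h)=b_i-h\cdot b_i$ for all $h$, and $\Stab(b_i)=K_i$. The equality $f_1(g)=f_2(g)$ says that $g$ fixes $b_1-b_2$. By Theorem~\ref{thm:DGPS}, applied to $b_1$ and $-b_2$, we get $g\in K_1\cap K_2$.
\end{proof}

\section{The diameter of a common divisor graph}\label{sec:diameter}
We now prove the main theorem. The first three lemmas follow \cite[Section 3]{PV} and go back to arguments in \cite{BHM,IP}. We include their short proofs, because we impose no hypothesis on the groups.

\begin{convention}
In this section $G$ and $H$ are arbitrary groups, $\alpha\colon G\to\Aut(H)$ is an action, and vertices are vertices of $\cC(\alpha)$. For a vertex $X$ we put $M_X=\langle X^{-1}X\rangle$. This is a non-trivial $G$-invariant subgroup of $H$.
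\end{convention}

\begin{lem}\label{lem:product}
If $X$ and $Y$ are finite orbits of coprime sizes, then $XY$ is an orbit. Its size divides $|X||Y|$ and is at least $\max\{|X|,|Y|\}$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:index}, $G$ is transitive on $X\times Y$. Multiplication maps $X\times Y$ equivariantly onto $XY$, and $XY$ contains a translate of each of $X$ and $Y$.
\end{proof}

\begin{lem}\label{lem:far}
Let $X$ and $Y$ be vertices with $d(X,Y)\geq3$ and $|X|<|Y|$. Then $|YX|=|Y|$ and $YM_X=Y$. In particular, $M_X$ is finite and $|M_X|$ divides $|Y|$.
\end{lem}
\begin{proof}
The number $n=|YX|$ divides $|X||Y|$ and satisfies $n\geq|Y|>|X|$, so it is not prime to $|Y|$. Since $d(X,Y)\geq3$, it is prime to $|X|$. Hence $n=|Y|$. The same reasoning applies to the orbit $X^{-1}$, so $YX^{-1}$ is an orbit of size $|Y|$. By Lemma~\ref{lem:product}, $YX^{-1}X$ is an orbit. It contains $Y$, so it equals $Y$. As $X^{-1}X$ is closed under inverses, $YM_X=Y$.
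\end{proof}

\begin{lem}\label{lem:triple}
No three vertices $U,X,Y$ satisfy $|U|<|X|<|Y|$ together with $d(U,X)\geq3$ and $d(X,Y)\geq3$.
\end{lem}
\begin{proof}
Otherwise $XM_U=X$ by Lemma~\ref{lem:far}, so $M_U\subseteq X^{-1}X\subseteq M_X$. Then $|M_U|>1$ divides both $|X|$ and $|Y|$, a contradiction.
\end{proof}

At distance at least four we also gain control of the orbits inside $M_X$. This is what allows us to apply Section~\ref{sec:cocycles}.

\begin{lem}\label{lem:inside}
Let $X$ and $Y$ be vertices with $d(X,Y)\geq4$ and $|X|<|Y|$. Then every orbit contained in $M_X$ has size prime to $|M_X|$.
\end{lem}
\begin{proof}
Suppose that $U\subseteq M_X$ is an orbit with $\gcd(|U|,|M_X|)>1$. Since $|M_X|$ divides $|Y|$, we have $d(U,Y)\leq1$, and so $d(U,X)\geq3$. In particular $|U|\neq|X|$, and Lemma~\ref{lem:triple} forces $|U|>|X|$. By Lemma~\ref{lem:far}, $|M_X|$ divides $|U|$. This is impossible, since $U\subseteq M_X\setminus\{1\}$.
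\end{proof}

\begin{pro}\label{pro:exact}
Let $X$ and $Y$ be vertices with $d(X,Y)\geq4$ and $|X|<|Y|$. If $Z$ is a finite orbit of size prime to $|X||Y|$, then $XZ$ is an orbit of size $|X||Z|$.
\end{pro}
\begin{proof}
Put $M=M_X$. By Lemmas~\ref{lem:far} and~\ref{lem:inside}, the numbers $|X|$, $|Z|$ and $|M|$ are pairwise coprime, and all orbits in $M$ have size prime to $|M|$. We make no further use of $Y$. So we may replace $H$ by $\langle X,Z\rangle$, and $G$ by the finite group that it induces on this subgroup. The action on $M$ is admissible by Lemma~\ref{lem:admissible}.

Fix $x\in X$ and $z\in Z$. The maps
\[
f_1(g)=x^{-1}(g\cdot x),\qquad f_2(g)=z\,(g\cdot z)^{-1}
\]
are cocycles $G\to H$ with kernels $\Stab(x)$ and $\Stab(z)$, and $f_1$ takes values in $M$. Let $D=f_2^{-1}(M)$, a subgroup containing $\Stab(z)$. By Lemma~\ref{lem:index}, the restrictions $f_1,f_2\colon D\to M$ have indices dividing $|X|$ and $|Z|$, respectively.

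If $g$ fixes $xz$, then $f_2(g)=f_1(g)\in M$, so $g\in D$. Proposition~\ref{pro:cocycles}, applied to $D$, shows that $g$ fixes both $x$ and $z$. Hence $\Stab(xz)=\Stab(x)\cap\Stab(z)$, and this subgroup has index $|X||Z|$. By Lemma~\ref{lem:product}, $XZ=\cO(xz)$.
\end{proof}

Part (2) of the next theorem is due to Isaacs and Praeger \cite{IP}. It is needed in Section~\ref{sec:theta} and follows quickly from the above.

\begin{thm}\label{thm:main}
Let $\alpha\colon G\to\Aut(H)$ be any action by automorphisms.
\begin{enumerate}
\item Every connected component of $\cC(\alpha)$ has diameter at most three.
\item If $\cC(\alpha)$ is disconnected, then it has exactly two components $\cS$ and $\cL$, which can be labelled so that $|X|<|Y|$ for all $X\in\cS$ and $Y\in\cL$. The component $\cL$ is complete, and $\cS$ has diameter at most two.
\end{enumerate}
\end{thm}
\begin{proof}
If (1) fails, there are vertices $X$ and $Y$ with $d(X,Y)=4$, say with $|X|<|Y|$. Let $X,U,Z,W,Y$ be a path joining them. The vertex $Z$ is at distance two from both $X$ and $Y$, so $|Z|$ is prime to $|X||Y|$. By Proposition~\ref{pro:exact}, $XZ$ is a vertex of size $|X||Z|$. This size is prime neither to $|X|$ nor to $|W|$. Therefore
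\[
d(X,Y)\leq d(X,XZ)+d(XZ,W)+d(W,Y)\leq3,
\]
a contradiction.

For (2), let $X_0$ be a vertex of least size and $\cS$ its component. By Lemma~\ref{lem:far}, every vertex outside $\cS$ has size divisible by $|M_{X_0}|$. So these vertices form one complete component $\cL$. Let $X\in\cS$ and $Y\in\cL$. If $|Y|<|X|$, then $X_0,Y,X$ contradict Lemma~\ref{lem:triple}. Hence $|X|<|Y|$. Finally, if $Z\in\cS$ has size prime to $|X|$, then Proposition~\ref{pro:exact} shows that $XZ$ is adjacent to both $X$ and $Z$.
\end{proof}

\begin{rem}
For solvable $G$, admissibility is automatic and the last case in the proof of Proposition~\ref{pro:cocycles} is not needed. The proof of Theorem~\ref{thm:main} is then elementary.
\end{rem}

\section{The graphs of a skew brace: Sharpness}\label{sec:sharp}
Here we apply Theorem~\ref{thm:main} to the actions $\lambda$ and $\theta$, and we show that finite skew braces already attain all of its bounds.

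\begin{cor}
Let $A$ be a finite skew brace. Each of $\Lambda(A)$ and $\Theta(A)$ is either connected of diameter at most three, or the disjoint union of a complete graph and a connected graph of diameter at most two.
\end{cor}

For a prime $p$, let $B_p$ be the skew brace on $\Z/p^2\Z$ with $a\circ b=a+b+pab$. Since $\lambda_a(b)=(1+pa)b$, its $\lambda$- and $\theta$-orbits have sizes $1$ and $p$. For a group $H$, let $\opTriv(H)$ be the skew brace with $a\circ b=b+a=ab$. Its $\lambda$- and $\theta$-orbits are the conjugacy classes of $H$. In a direct product of skew braces, the orbits are the products of orbits of the factors.

\begin{exa}
For $A=\opTriv(S_3)\times B_5$, the vertices of $\Lambda(A)=\Theta(A)$ have sizes $2,3,5,10$ and $15$. This graph is connected, and a vertex of size $2$ is at distance three from a vertex of size $3$.
\end{exa}

The usual semidirect product construction \cite{GV} shows that the $\lambda$-action is as general as possible from the point of view of orbit sizes.

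\begin{pro}\label{pro:realize}
Let a finite group $G$ act by automorphisms on a finite group $H$. There is a finite skew brace whose set of $\lambda$-orbit sizes is the set of orbit sizes of $G$ on $H$.
\end{pro}
\begin{proof}
On $H\times G$ define
\[
(h,g)+(h_1,g_1)=(hh_1,gg_1),\qquad (h,g)\circ(h_1,g_1)=(h(g\cdot h_1),gg_1).
\]
Then $\lambda_{(h,g)}(h_1,g_1)=(g\cdot h_1,g_1)$ is an additive automorphism. So this is a skew brace, and its $\lambda$-orbits are the sets $\cO(h_1)\times\{g_1\}$.
\end{proof}

\begin{exa}\label{exa:noncomplete}
Let $H=\F_4\oplus\F_{16}\oplus\F_2$, and let $G$ consist of the automorphisms
\[
(u,v,k)\mapsto(\zeta u+ku_0,\ \eta v+kv_0,\ k),
\]
where $u_0,\zeta\in\F_4$ and $v_0,\eta\in\F_{16}$, with $\zeta^3=1$ and $\eta^5=1$. The elements with $k=1$ form one orbit of size $64$. The remaining orbits have sizes $1,3,5$ and $15$. By Proposition~\ref{pro:realize}, there is a finite skew brace whose $\lambda$-graph is disconnected and has a component of diameter two.
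\end{exa}

\begin{rem}
The orbits in Example~\ref{exa:noncomplete} are the conjugacy classes of $H\rtimes G$ contained in the normal subgroup $H$. Thus the completeness of both components, stated for the classes in a normal subgroup in \cite[Theorem B]{BFM}, needs an additional hypothesis. We prove it for $\theta$-graphs in Theorem~\ref{thm:theta}. None of our proofs relies on \cite{BFM}.
\end{rem}

\section{Skew braces of nilpotent type}\label{sec:nilpotent}
This section shows that a nilpotent additive group leaves no room for two vertices at distance three or more. By Example~\ref{exa:noncomplete}, this is false for general actions on nilpotent groups, so the proof has to use both operations of the skew brace.

\begin{convention}
In this section $A$ is a finite skew brace of nilpotent type. We fix $\alpha\in\{\lambda,\theta\}$, and orbits in $A$ are $\alpha$-orbits. For a set $\pi$ of primes, $A_\pi$ is the Hall $\pi$-subgroup of $(A,+)$.
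\end{convention}

Each $A_\pi$ is characteristic in $(A,+)$, so it is a sub-skew brace and a Hall $\pi$-subgroup of $(A,\circ)$. By Hall's criterion, $(A,\circ)$ is solvable, as observed by Byott \cite{Byott}. For $u\in A_\pi$ and $r\in A_{\pi'}$ we have
\[
r\circ u=r+\lambda_r(u)=\lambda_r(u)+r\in\lambda_r(u)+A_{\pi'}=\lambda_r(u)\circ A_{\pi'}.
\]
Since $A_\pi$ is a left transversal of $A_{\pi'}$ in $(A,\circ)$, it follows that
\begin{equation}\label{eq:fixed}
\lambda_r(u)=u\iff u'\circ r\circ u\in A_{\pi'}\qquad(u\in A_\pi,\ r\in A_{\pi'}).
\end{equation}

\begin{lem}\label{lem:normal}
Let $p$ be a prime dividing the size of no orbit contained in $A_{p'}$. Then $A_p$ is normal in $(A,\circ)$. Moreover, for $u\in A_p$ and $d\in A_{p'}$,
\[
\lambda_u(d)=d\quad\text{and}\quad\lambda_d(u)=d\circ u\circ d'.
\]
\end{lem}
\begin{proof}
Write $G=(A,\circ)$ and $P=A_p$. Subgroups of $G$ act on $(A,+)$ through $\lambda$, and we write their products in $G$ by juxtaposition. Let $L$ be the normal closure of $P$, and suppose that $L\neq P$. Let $K=O^p(L)$ be the smallest normal subgroup of $L$ of $p$-power index. Then $K$ is non-trivial and $L=KP$. As $K$ is solvable and $O^p(K)=K$, there is a prime $t\neq p$ for which $K_1=O^t(K)$ is a proper subgroup of $K$. Both $K$ and $K_1$ are normal in $G$.

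Put $R=A_{t'}$ and $J=K\cap R$. Then $P\leq R$, the subgroup $J$ is normal in $R$, and $L\cap R=JP$. Also, $J$ is a Hall $t'$-subgroup of $K$, and hence of $K_1$. The Frattini argument gives $G=K_1N_G(J)$. By \eqref{eq:fixed}, an element $u\in A_t$ is fixed by $J$ exactly when $u'\circ J\circ u\subseteq R\cap K=J$. Since $G=A_tR$ and $R\leq N_G(J)$, we obtain
\[
N_G(J)=C_{A_t}(J)\,R,
\]
where $C_{A_t}(J)$ is the set of fixed points of $J$ under $\lambda$.

We claim that $C_{A_t}(J)\neq C_{A_t}(JP)$. Otherwise \eqref{eq:fixed} shows that $C_{A_t}(J)$ normalizes $L\cap R=JP$, and then so does $N_G(J)$. Consequently $K_1P=K_1JP$ is normal in $G$, and so it equals $L$. This is impossible, because $t$ divides $|L:K_1|$.

Refine the upper central series of $(A_t,+)$ to a $G$-invariant series whose factors are irreducible $\F_tG$-modules. By coprime action, the number of fixed points of $J$ on $A_t$ is the product of its numbers of fixed points on the factors. The same holds for $JP$. By the claim, some factor $U$ satisfies $C_U(J)\neq C_U(JP)$. Thus $C_U(J)\neq0$, and $P$ acts non-trivially on $U$.

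Suppose that $K$ acts non-trivially on $U$. Then its image in $\GL(U)$ contains a minimal normal subgroup $S$ of the image of $G$. By irreducibility, $C_U(S)=0$, so $S$ is a $q$-group for a prime $q\neq t$. It is therefore contained in the image of the Hall $t'$-subgroup $J$ of $K$. This contradicts $C_U(J)\neq0$.

Hence $K$ acts trivially on $U$, and $P$ has the same image in $\GL(U)$ as $L$. This image is a non-trivial normal Sylow $p$-subgroup of the image of $G$. So some $G$-orbit on $U$ has size divisible by $p$. The maps $\sigma_a$ act trivially on $U$, so for either choice of $\alpha$ this orbit is an equivariant image of an orbit in $A_t\subseteq A_{p'}$. This contradicts the hypothesis, and $P$ is normal in $G$.

Now let $u\in A_p$ and $d\in A_{p'}$. By \eqref{eq:fixed}, $\lambda_u(d)=d$. Applying this to $\lambda_d(u)$ in place of $u$ gives $d\circ u=\lambda_d(u)+d=\lambda_d(u)\circ d$.
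\end{proof}

\begin{pro}\label{pro:ps}
Let $p$ and $s$ be distinct primes, and let $x,y\in A_p$. If $s$ divides $|\cO(x)|$ and $p$ divides $|\cO(y)|$, then $ps$ divides the size of some orbit in $A$.
\end{pro}
\begin{proof}
Suppose not, and put $E=A_p$, $D=A_{p'}$ and $Q=A_s$. For $d\in D$, the size of $\cO(x+d)$ is divisible by $|\cO(x)|$ and by $|\cO(d)|$. So $p\nmid|\cO(d)|$. Using $y+d$, we find likewise that $s\nmid|\cO(d)|$. By Lemma~\ref{lem:normal}, $E$ acts trivially on $D$, and $\lambda(D)$ acts on $E$ by automorphisms of both $(E,+)$ and $(E,\circ)$. In particular, the orbits of $A$ contained in $D$ are the $\alpha$-orbits of the skew brace $D$. Lemma~\ref{lem:normal}, applied to $D$ and $s$, shows that $Q$ is normal in $(D,\circ)$.

Let $G\leq\Aut(E,+)$ be the group induced by $\alpha$. Let $P\leq G$ be the $p$-group generated by the maps $\lambda_u$ with $u\in E$, together with the maps $\sigma_u$ if $\alpha=\theta$. Let $S\leq G$ be the group induced by $\lambda(Q)$. The group $G$ is generated by $P$ and the image of $\lambda(D)$, and
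\begin{equation}\label{eq:conj}
\lambda_d\lambda_u\lambda_d^{-1}=\lambda_{\lambda_d(u)},\qquad
\lambda_d\sigma_u\lambda_d^{-1}=\sigma_{\lambda_d(u)}\qquad(d\in D,\ u\in E).
\end{equation}
So $P$ is a normal Sylow $p$-subgroup of $G$, the group $S$ is a Sylow $s$-subgroup, and $PS$ is normal in $G$.

Put $F=C_E(P)$ and $C=C_E(S)$. The $G$-invariant subgroup $F$ consists of the elements of $E$ whose orbits have size prime to $p$. Thus $y\notin F$, and
\begin{equation}\label{eq:outside}
s\nmid|\cO(u)|\qquad\text{for all }u\in E\setminus F.
\end{equation}
In particular $x\in F$, and so $S$ acts non-trivially on $F$. For $u\in E$ and $f\in F$ we have $u\circ f=u+f$. Hence $F$ is a subgroup of $(E,\circ)$ on which the two operations agree.

We first prove that $E=C+F$. Starting from $F$, take successive normalizers in the $p$-group $(E,+)$ and refine. This gives a chain
\[
F=F_0\trianglelefteq F_1\trianglelefteq\dots\trianglelefteq F_n=E
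\]
of $G$-invariant subgroups whose factors are irreducible $\F_pG$-modules. The group $P$ acts trivially on each factor, so $S$ induces a normal Sylow $s$-subgroup of the group induced by $G$. By \eqref{eq:outside}, all orbits on the factor have size prime to $s$, and so $S$ acts trivially on it. Coprime action gives $F_{i+1}=C_{F_{i+1}}(S)+F_i$ for each $i$, whence $E=C+F$.

Let $W=[F,S]$, a non-zero subgroup of $F$. If $u=c+f=c\circ f$ with $c\in C$ and $f\in F$, then for $\varphi\in S$ we have
\[
-u+\varphi(u)=-f+\varphi(f)=f'\circ\varphi(f)=u'\circ\varphi(u).
\]
So $W=[E,S]$, whether this is computed in $(E,+)$ or in $(E,\circ)$. It follows that $W$ is normal in both groups, and that $E=C+W=C\circ W$. Moreover, $W$ is $\lambda(D)$-invariant because $Q$ is normal in $(D,\circ)$.

Let $W_1=[W,E]_\circ$, the commutator subgroup taken in $(E,\circ)$. Since $(E,\circ)$ is a $p$-group, $W_1$ is a proper subgroup of $W$. We claim that it is normal in $(E,+)$. For $w\in W$, put $\kappa_w=\sigma_w\lambda_w$, so that $\kappa_w(u)=w\circ u-w$. Given $u\in E$, the element $w_1=u'\circ w\circ u$ lies in $W$, and $w\circ u=u\circ w_1=u+w_1$. Therefore
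\begin{equation}\label{eq:kappa}
-u+\kappa_w(u)=w_1-w=u'\circ w\circ u\circ w'.
\end{equation}
Thus $W_1$ is additively generated by the elements $\delta_w(u)=-u+\kappa_w(u)$. As $\kappa_w$ is an additive automorphism,
\[
-v+\delta_w(u)+v=\delta_w(u+v)-\delta_w(v)\in W_1\qquad(u,v\in E),
\]
which proves the claim.

Now $W/W_1$ is a non-trivial normal subgroup of the $p$-group $(E,+)/W_1$. Hence $W_0=W_1+[W,E]_+$ is a proper subgroup of $W$, where the commutator is now taken in $(E,+)$. The subgroup $W_0$ is normal in $(E,+)$, fixed pointwise by $P$, and preserved by $\lambda(D)$. So $G$ acts on $\overline E=(E,+)/W_0$.

For $w\in W$, the map $\sigma_w$ is trivial on $\overline E$ by the definition of $W_0$, and $\kappa_w$ is trivial on $\overline E$ by \eqref{eq:kappa}. The same is then true of $\lambda_w$. Since $E=C+W=C\circ W$, the image of $P$ in $\Aut(\overline E)$ is generated by maps of the form $\lambda_c$ or $\sigma_c$ with $c\in C$. These commute with $S$ by \eqref{eq:conj}. So the image of $S$ is the unique Sylow $s$-subgroup of the image of $PS$, and is therefore normal in the image of $G$. By \eqref{eq:outside}, $S$ fixes the image in $\overline E$ of every element of $E\setminus F$. These elements generate $E$, because $F$ is a proper subgroup. Hence $S$ acts trivially on $\overline E$, that is, $W=[E,S]\leq W_0$. This is a contradiction.
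\end{proof}

\begin{thm}\label{thm:nilpotent}
For every finite skew brace $A$ of nilpotent type, the graphs $\Lambda(A)$ and $\Theta(A)$ are connected and have diameter at most two.
\end{thm}
\begin{proof}
Suppose that $X$ and $Y$ are vertices of $\cC(\alpha)$ with $d(X,Y)\geq3$ and $|X|<|Y|$. By Lemma~\ref{lem:far}, $Y+M_X=Y$. Choose a prime $p$ dividing $|M_X|$, and let $\rho\colon(A,+)\to(A_p,+)$ be the projection. It is equivariant, so $\rho(X)$ and $\rho(Y)$ are orbits whose sizes divide $|X|$ and $|Y|$, respectively.

The non-trivial $p$-group $\rho(M_X)$ is generated by $-\rho(X)+\rho(X)$. So $|\rho(X)|$ has a prime divisor $s$. Moreover, $\rho(Y)$ is a union of cosets of $\rho(M_X)$, so $p$ divides $|\rho(Y)|$. Since $|X|$ and $|Y|$ are coprime, $s\neq p$. Proposition~\ref{pro:ps} provides an orbit of size divisible by $ps$. It is adjacent to both $X$ and $Y$, a contradiction.
\end{proof}

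\begin{exa}
The skew brace $B_2\times B_3$ has abelian additive group and orbit sizes $1,2,3$ and $6$. Both of its graphs have diameter two.
\end{exa}

\section{Skew braces with a disconnected \texorpdfstring{$\theta$}{theta}-graph}\label{sec:theta}
We finish with an analogue of Theorem~\ref{thm:BHM} for skew braces. For the classes contained in a normal subgroup, \cite[Theorem E]{BFM} allows two structures in the disconnected case: a quasi-Frobenius group, or the direct product of a $p$-group and a central subgroup. Theorem~\ref{thm:nilpotent} rules out the second for $\theta$-graphs. The direct argument below also identifies the components.

\begin{thm}\label{thm:theta}
Let $A$ be a finite skew brace such that $\Theta(A)$ is disconnected. Then $(A,+)$ is quasi-Frobenius with abelian kernel $K$ and abelian complements, and $\Fix_\theta(A)=Z(A,+)$. One component of $\Theta(A)$ consists of the $\theta$-orbits in $K\setminus Z(A,+)$, and the other of the $\theta$-orbits in $A\setminus K$. Both components are complete.
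\end{thm}
\begin{proof}
All group-theoretic terms in this proof refer to $(A,+)$, and we write $Z=Z(A,+)$. The inner automorphisms form a normal subgroup of the image of $\theta$. So the class size of an element divides the size of its $\theta$-orbit.

Let $\cS$ and $\cL$ be as in Theorem~\ref{thm:main}, and let $N$ be the union of $\Fix_\theta(A)$ and the orbits in $\cS$. If $u\in N$ and $Y\in\cL$, then $Y+\cO(u)$ is an orbit of size $|Y|$ by Lemmas~\ref{lem:product} and~\ref{lem:far}. It therefore belongs to $\cL$. So right translation by $u$ preserves $A\setminus N$, and hence preserves $N$. Thus $N$ is a proper subgroup. It is normal, being a union of $\theta$-orbits.

We claim that if some $X\in\cS$ is contained in $Z$, then $A/N$ is a $p$-group for a prime $p$ dividing the size of every vertex of $\cL$. Indeed, take an element $m\in M_X\leq Z$ of prime order $p$. By Lemma~\ref{lem:far}, every $Y\in\cL$ has size divisible by $p$ and satisfies $Y+m=Y$. If $h$ has order prime to $p$, then $h$ and $h+m$ have different orders, so they lie in different orbits. Hence $h\in N$, and the claim follows.

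If $N\leq Z$, the claim shows that $(A,+)$ is nilpotent, contrary to Theorem~\ref{thm:nilpotent}. So $N$ contains a non-central element. The set $A\setminus N$ generates $A$, so it also contains a non-central element. Class sizes inside $N$ are prime to class sizes outside $N$, and therefore $\Gamma(A,+)$ is disconnected. By Theorem~\ref{thm:BHM}, $(A,+)$ is quasi-Frobenius with abelian kernel $K$ and abelian complements.

The elements of $A\setminus K$ have class size $|K:Z|>1$, so their $\theta$-orbits lie in a single component. They generate $A$, so this component is $\cL$, and $N\leq K$. The elements of $K\setminus Z$ have class size $|A:K|>1$, so their $\theta$-orbits also lie in a single component. This one is $\cS$, because $N$ contains a non-central element. As $K\setminus Z$ generates $K$, we conclude that $N=K$.

Since $|A:K|$ divides the size of a vertex of $\cS$, it is prime to the sizes of the vertices of $\cL$. The claim now shows that no vertex of $\cS$ is contained in $Z$. But $Z$ is a union of $\theta$-orbits contained in $N$, so $Z\subseteq\Fix_\theta(A)$. The reverse inclusion is clear. Thus $\cS$ consists exactly of the orbits in $K\setminus Z$. Their sizes are all divisible by $|A:K|$, so $\cS$ is complete. The component $\cL$ is complete by Theorem~\ref{thm:main}.
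\end{proof}

\begin{exa}
Let $H$ be the non-abelian group of order $21$. Then $\Theta(\opTriv(H))$ has two vertices of size $3$ and two of size $7$. It has two components, each of diameter one.
\end{exa}

\begin{thebibliography}{99}

\bibitem{BFM}
A.~Beltr\'an, M.~J. Felipe, and C.~Melchor.
Graphs associated to conjugacy classes of normal subgroups in finite groups.
\emph{J. Algebra}, 443:335--348, 2015. arXiv:2402.06238.

\bibitem{BHM}
E.~A. Bertram, M.~Herzog, and A.~Mann.
On a graph related to conjugacy classes of groups.
\emph{Bull. London Math. Soc.}, 22:569--575, 1990.

\bibitem{Byott}
N.~P. Byott.
Solubility criteria for Hopf--Galois structures.
\emph{New York J. Math.}, 21:883--903, 2015.

\bibitem{CHM}
D.~Chillag, M.~Herzog, and A.~Mann.
On the diameter of a graph related to conjugacy classes of groups.
\emph{Bull. London Math. Soc.}, 25:255--262, 1993.

\bibitem{DGPS}
S.~Dolfi, R.~Guralnick, C.~E. Praeger, and P.~Spiga.
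Coprime subdegrees for primitive permutation groups and completely reducible linear groups.
\emph{Israel J. Math.}, 195:745--772, 2013. arXiv:1109.6559.

\bibitem{Drinfeld}
V.~G. Drinfel'd.
On some unsolved problems in quantum group theory.
In \emph{Quantum groups (Leningrad, 1990)}, Lecture Notes in Math. 1510, pages 1--8. Springer, 1992.

\bibitem{GV}
L.~Guarnieri and L.~Vendramin.
Skew braces and the Yang--Baxter equation.
\emph{Math. Comp.}, 86:2519--2534, 2017.

\bibitem{Isaacs}
I.~M. Isaacs.
\emph{Finite group theory}.
Graduate Studies in Mathematics 92. American Mathematical Society, 2008.

\bibitem{IP}
I.~M. Isaacs and C.~E. Praeger.
Permutation group subdegrees and the common divisor graph.
\emph{J. Algebra}, 159:158--175, 1993.

\bibitem{Kazarin}
L.~S. Kazarin.
On groups with isolated conjugacy classes.
\emph{Izv. Vyssh. Uchebn. Zaved. Mat.}, (7):40--45, 1981.

\bibitem{PV}
S.~Properzi and A.~Van Antwerpen.
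Common divisor graphs for skew braces.
arXiv:2306.12415.

\bibitem{Rump}
W.~Rump.
Braces, radical rings, and the quantum Yang--Baxter equation.
\emph{J. Algebra}, 307:153--170, 2007.

\bibitem{Yuster}
T.~Yuster.
Orbit sizes under automorphism actions in finite groups.
\emph{J. Algebra}, 82:342--352, 1983.

\end{thebibliography}
\end{document}
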